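\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\alg}[1]{{\mathfrak #1}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\begin{document}
\title[Dense random subgroups]{Dense Random Subgroups with the Least
Possible Number of Generators}
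\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{The result}

For a topological group $G$ let $d(G)$ be the least number of elements
which generate a dense subgroup. We show that this many random elements
are already enough:

\begin{theorem}\label{thm-conn}
Let $G$ be a connected real Lie group or, more generally, a connected
second countable locally compact group.

Then $e$ has a relatively compact open neighbourhood $W$ such that, for
every $k\ge d(G)$, $k$ random elements of $W$ generate a dense subgroup
of $G$ with probability one. If $G$ is amenable, every such
neighbourhood will do.
\end{theorem}

Winkelmann \cite{Win} obtained the first assertion for connected Lie
groups with $\dim G+1$ elements. Our main theorem also removes the
connectedness assumption and says how large $W$ may be.

We call a locally compact group {\em pro-Lie} if every neighbourhood of
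$e$ contains a compact normal subgroup whose quotient is a Lie group.
This includes all Lie groups and, by the Gleason--Yamabe theorem
\cite[\S4.6]{MZ}, all locally compact groups with $G/G^0$ compact.
Through its non-compact simple factors such a group acts on a symmetric
space $X$, which is a point if $G^0$ is amenable (see \S\ref{sym}).
Let $p:G\to\operatorname{Isom}(X)$ be the action, fix $o\in X$, and put
\[
W_r=\{g\in G:\dist(o,p(g)o)<r\}.
\]
This open set meets every coset of $G^0$. Let $v(t)$ be the volume of a
ball of radius $t$ in $X$, with $v=0$ if $X$ is a point.

\begin{theorem}\label{thm-main}
Let $G$ be a real Lie group with any number of components or, more
generally, a second countable locally compact pro-Lie group. Let
$k\ge d(G)$ and let $a_1,\ldots,a_k\in G$ be any elements whose images
generate a dense subgroup of $G/G^0$.

Then for almost all $(g_1,\ldots,g_k)\in a_1G^0\times\cdots\times a_kG^0$
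the group $\Gamma$ generated by the $g_i$ has the following properties:
\begin{itemize}
\item[(a)] $\Gamma$ is dense in $G$ if and only if $p(\Gamma)$ is dense
in $p(G)$.
\item[(b)] $\Gamma$ is dense in $G$ if $g_1,\ldots,g_k\in W_r$ for some
$r$ with $Cv(r/2)\le k$.
\end{itemize}
Here $C>0$ is a constant which depends only on $X$.
\end{theorem}

The proof also determines $d(G)$ for every Lie group in terms of
$d(G/G^0)$ and spaces of cocycles (theorem~\ref{thm-rank}). The radius
in (b) is sharp up to an additive constant if $G$ is connected and $X$
has rank one, and the theorem fails for general locally compact groups
(\S\ref{opt}). For connected Lie groups the value of $d(G)$ is due to
Abels and Noskov \cite{AN2}. For compact groups theorem~\ref{thm-main}
is due to Cohen and Gelander \cite{CG}. We use neither result, and
compare with earlier work in \S\ref{earlier}.

\section{Preparations}

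\subsection{The probability measure}
All Lie groups are real and second countable. Random elements of a
relatively compact open set are independent and distributed according
to the normalized left Haar measure. On
$a_1G^0\times\cdots\times a_kG^0$ we use the translate of the Haar
measure of $(G^0)^k$. The tuples which generate a dense subgroup form a
$G_\delta$-set, so they form a measurable set.

For Lie groups, Haar null sets are Lebesgue null sets in charts. The
preimage of a null set under a submersion is null. By Sard's theorem,
the image of a smooth map is null if its rank is everywhere smaller than
the dimension of the target.

\subsection{The symmetric space}\label{sym}
Let $G$ be a Lie group with Lie algebra $\alg g$, let $R$ be the radical
of $G^0$, and put $\alg s=\alg g/\Lie R$. Write
$\alg s=\alg s_c\oplus\alg s_n$, where $\alg s_c$ is the sum of the
compact and $\alg s_n$ the sum of the non-compact simple ideals. The
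adjoint action induces
\[
q:G\to\Aut(\alg s),\qquad p:G\to\Aut(\alg s_n).
\]
Both maps send each component of $G$ submersively onto a component of
the target. We write $\Inn$ for the identity component of $\Aut$.

Let $X$ be the symmetric space of $\alg s_n$, with the metric given by
the Killing form. The group $\Aut(\alg s_n)$ acts on $X$ faithfully,
properly and isometrically, and $\Inn(\alg s_n)$ acts transitively. An
ideal $\alg t\subset\alg s_n$ corresponds to a Riemannian factor
$X_{\alg t}$ of $X$, and we denote the projection of $o$ to this factor
again by $o$.

Now let $G$ be second countable, locally compact and pro-Lie. There are
compact normal subgroups $N_1\supset N_2\supset\cdots$ which shrink to
$e$ and for which $G_j=G/N_j$ is a Lie group. A subgroup is dense in $G$
if and only if its image is dense in every $G_j$. The group $G^0$ maps
onto $G_j^0$ with compact kernel, so Haar measure is pushed forward to
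Haar measure.

The kernel of $G_{j+1}\to G_j$ is compact and normal. Since
$\Inn(\alg s_n)$ has no non-trivial compact normal subgroup, this map
induces an isomorphism of the algebras $\alg s_n$. Thus $X$ and
$p:G\to\Aut(\alg s_n)$ may be defined by means of any $G_j$. If $G^0$ is
amenable, then so is its quotient $\Inn(\alg s_n)$, and $X$ is a point.

\subsection{Cocycles}
Let $G$ be a Lie group, and let $A\ne0$ be a vector group or a torus on
which $G$ acts continuously by automorphisms. On a torus $G^0$ acts
trivially. Let $Z^1(G,A)$ be the group of continuous maps $c:G\to A$
with
\[
c(gh)=c(g)+g\cdot c(h).
\]
Such a {\em cocycle} defines a continuous homomorphism
$G\to A\rtimes G$. Hence it is smooth, and on $G^0$ it is determined by
its differential $D_ec$. The zero set of $c$ is a closed subgroup. By
the cocycle identity $c$ has constant rank, so it is a submersion as
soon as $D_ec$ is onto. We put
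\[
z(A)=\frac{\dim Z^1(G,\Lie A)}{\dim A}.
\]

\begin{definition}
A {\em test module} for $G$ is one of the following:
\begin{itemize}
\item an irreducible real representation $V$ which is a subquotient of
the adjoint representation of $G$;
\item a torus $T\ne0$ with an action of $G$, such that $0$ and $T$ are
the only invariant subtori and some cocycle $G\to T$ is a submersion.
\end{itemize}
We say that $G$ satisfies $(Z_k)$ if $z(V)\le k$ for all test modules of
the first kind and $z(T)<k$ for all test modules of the second kind.
\end{definition}

\begin{lemma}\label{lem-nec}
If $d(G)\le k$, then $G$ satisfies $(Z_k)$. If moreover $G/G^0$ is
finite and $k\ge2$, then $z(T)<k$ for every torus $T\ne0$ on which $G$
acts.
\end{lemma}
\begin{proof}
Let $g_1,\ldots,g_k$ generate a dense subgroup $\Gamma$. For every
representation $V$, evaluation at the $g_i$ is an injective linear map
$Z^1(G,V)\to V^k$. Hence $z(V)\le k$.

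Let $T=V/\Lambda$ be a torus with $z(T)=k$, so that evaluation is
bijective. A cocycle whose values at the $g_i$ lie in $\Lambda$ maps
$\Gamma$, and therefore $G$, into $\Lambda$. So it vanishes on $G^0$.
These cocycles span $Z^1(G,V)$. Thus every element of $Z^1(G,V)$
vanishes on $G^0$.

Given $c\in Z^1(G,T)$, choose $y\in Z^1(G,V)$ with
$y(g_i)\equiv c(g_i)$ modulo $\Lambda$ for all $i$. By density
$c\equiv y$. So $c$ vanishes on $G^0$ and is not a submersion. This
proves $(Z_k)$.

If $G/G^0$ is finite, then $Z^1(G,V)=Z^1(G/G^0,V)$ consists of
coboundaries. Then $k=z(T)\le1$, which proves the last assertion.
\end{proof}

\begin{lemma}\label{lem-count}
Assume that $G/G^0$ is finitely generated. Then $Z^1(G,V)$ has finite
dimension for every finite-dimensional representation $V$. For a torus
$T=V/\Lambda$, the image of $Z^1(G,V)$ has countable index in
$Z^1(G,T)$.
\end{lemma}
\begin{proof}
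Let $a_1,\ldots,a_m$ generate $G$ modulo $G^0$. A cocycle $c:G\to A$ is
determined by
\[
\theta(c)=(D_ec,c(a_1),\ldots,c(a_m))\in\Hom(\alg g,\Lie A)\times A^m.
\]
This gives the first assertion.

Let $A=T$. Then $c$ is a homomorphism on $G^0$, so
$c(\exp\xi)=\exp(D_ec\,\xi)$. Every $g\in G$ is a product of
exponentials and of elements $a_i^{\pm1}$. Expanding by the cocycle
identity, we express $c(g)$ as a continuous function of $\theta(c)$.

Therefore, if $\theta(c_n)$ converges, the $c_n$ converge pointwise. The
limit $c$ satisfies the cocycle identity and $c(\exp\xi)=\exp(L\xi)$
with $L$ linear. It is continuous at $e$, hence everywhere. So $\theta$
identifies $Z^1(G,T)$ with a closed subgroup of
$\Hom(\alg g,V)\times T^m$. This is an abelian Lie group with countably
many components.

Let $(c_t)$ be a one-parameter subgroup of it. Then
$c_t(g)=\exp(t\,y(g))$ for a unique $y(g)\in V$. By uniqueness $y$
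satisfies the cocycle identity. It is continuous because
$y(\exp\xi)=D_ec_1\,\xi$. Hence the identity component of $Z^1(G,T)$
lies in the image of $Z^1(G,V)$.
\end{proof}

\begin{lemma}\label{lem-sard}
Assume that $G/G^0$ is finitely generated and that $G$ satisfies
$(Z_k)$. Then for almost all $(g_1,\ldots,g_k)\in G^k$ no submersive
cocycle with values in a test module vanishes at all the $g_i$.
\end{lemma}
\begin{proof}
Up to isomorphism there are finitely many test modules of the first
kind. There are countably many of the second kind, since each is given
by a homomorphism $G/G^0\to GL_m(\Z)$. So we may fix a test module $A$.

If $A=V$, the zero set of a cocycle is unchanged under scaling. Hence it
suffices to consider the cocycles in finitely many affine hyperplanes of
$Z^1(G,V)$. If $A=T$, then by lemma~\ref{lem-count} the cocycles form
countably many families $c_0+\exp\circ\,y$ with $y\in Z^1(G,\Lie T)$.

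In both cases $(Z_k)$ says that each family is parametrized by an affine
space of dimension less than $k\dim A$. The submersive members of a
family form an open subset $P$ of this space. The smooth map
\[
P\times G^k\to A^k,\qquad(c,g_1,\ldots,g_k)\mapsto(c(g_1),\ldots,c(g_k))
\]
is a submersion. Its fibre over $0$ is a manifold of dimension
\[
\dim P+k\dim G-k\dim A<k\dim G,
\]
so it projects to a null set in $G^k$.
\end{proof}

\subsection{The compact case}
The following lemma is well known. It rests on the fact that a compact
Lie group has only countably many conjugacy classes of closed subgroups
\cite[1.7.27]{Pal}.

\begin{lemma}\label{lem-cpt}
Let $K$ be a compact Lie group and $k\ge2$. Then almost every $k$-tuple
in $K$ generates a subgroup whose closure contains $K^0$.
\end{lemma}
\begin{proof}
Let $M$ be a closed subgroup with $\dim M<\dim K$. The tuples which lie
in a conjugate of $M$ form the image of
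\[
K\times M^k\to K^k,\qquad(x,(y_i))\mapsto(xy_ix^{-1}).
\]
This map is constant on the orbits of the free $M$-action
$m\cdot(x,(y_i))=(xm^{-1},(my_im^{-1}))$. So its rank is at most
$\dim K+(k-1)\dim M<k\dim K$, and its image is null. Only countably many
$M$ have to be considered.
\end{proof}

\subsection{The semisimple case}
\begin{lemma}\label{lem-gen}
Let $\alg s$ be a real semisimple Lie algebra and $k\ge2$. For almost
all $(g_1,\ldots,g_k)\in\Aut(\alg s)^k$ the following holds:
\begin{enumerate}
\item Every subspace of $\alg s$ which is invariant under the $g_i$ is
an ideal.
\item If $\alg t\ne0$ is such an ideal, then the restrictions of the
$g_i$ to $\alg t$ satisfy no non-trivial relation.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a component $U$ of $\Aut(\alg s)^k$, and let $U_\C$ be the component
of $\Aut(\alg s_\C)^k$ which contains it. Then $U$ is a totally real
analytic submanifold of $U_\C$ of maximal dimension. Hence a proper
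algebraic subset of $U_\C$ meets $U$ in a null set.

(1) Let $\Omega$ be the set of words $w$ with $w(g)\in\Inn(\alg s_\C)$
for one, hence every, $g\in U_\C$. Let $E$ be the linear span of
$\Inn(\alg s_\C)$ in $\End(\alg s_\C)$. The $g\in U_\C$ for which
$\{w(g):w\in\Omega\}$ does not span $E$ form an algebraic subset.

This subset is proper. Indeed, a maximal compact subgroup $K$ of
$\Aut(\alg s_\C)$ meets every component, and $K^0$ is Zariski dense in
$\Inn(\alg s_\C)$. By lemma~\ref{lem-cpt} there is $g\in U_\C\cap K^k$
for which $\{w(g):w\in\Omega\}$ is dense in $K^0$, and this set spans
$E$.

So for almost all $g\in U$ the complexification of an invariant subspace
is invariant under $E$. Then the subspace is an ideal.

(2) There are finitely many ideals, and whether $\alg t$ is invariant
depends only on $U$. If it is, the restriction $U\to\Aut(\alg t)^k$ is a
submersion. We may therefore assume $\alg t=\alg s$. Each word defines
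an algebraic subset $\{w=e\}$ of $U_\C$. Thus it suffices to find one
tuple in $U_\C$ without non-trivial relations.

Choose Chevalley generators $e_j,f_j,h_j$ of $\alg s_\C$. Then
$\Aut(\alg s_\C)=\Inn(\alg s_\C)\rtimes D$, where $D$ is the group of
diagram automorphisms. Let $\sum m_jh_j$ be the sum of the positive
coroots. The principal $\alg{sl}_2$-triple
$(\sum e_j,\sum m_jh_j,\sum m_jf_j)$ is fixed by $D$. It generates a
subgroup $P\simeq PGL_2(\C)$ of $\Inn(\alg s_\C)$ which commutes with
$D$.

Take free generators $x_1,\ldots,x_k$ of a free subgroup of $P$, and
$\delta_i\in D$ with $(\delta_ix_i)\in U_\C$. Since $DP=D\times P$, the
elements $\delta_ix_i$ satisfy no non-trivial relation.
\end{proof}

\begin{proposition}\label{prop-ss}
Let $G$ be a Lie group and $k\ge2$. Suppose that the images of
$a_1,\ldots,a_k$ generate $G/G^0$ and satisfy a non-trivial relation
there. Then for almost all $(g_i)\in\prod a_iG^0$ the group $\Gamma$
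generated by the $g_i$ has one of the following properties:
\begin{itemize}
\item $\Gamma R$ is dense in $G$.
\item There is a $G$-invariant ideal $0\ne\alg t\subset\alg s_n$ such
that the images of the $g_i$ freely generate a discrete subgroup of
$\Aut(\alg t)$.
\end{itemize}
\end{proposition}
\begin{proof}
We may assume that $(q(g_i))$ has the properties in
lemma~\ref{lem-gen}. Since $G=\Gamma G^0$, every $\Gamma$-invariant
ideal is $G$-invariant.

Let $L$ be the closure of $q(\Gamma)$. Its Lie algebra is a
$\Gamma$-invariant subspace of $\Lie\Aut(\alg s)=\alg s$, hence an ideal
$\alg l$. Let $\alg u$ be the complementary ideal. Then
$L\subset\Aut(\alg l)\times\Aut(\alg u)$ and $L^0=\Inn(\alg l)$. As
$\Inn(\alg l)$ has finite index in $\Aut(\alg l)$, the image of $\Gamma$
in $\Aut(\alg u)$ is discrete.

Suppose $\alg u\ne0$. Then this image is infinite, while
$\Aut(\alg u\cap\alg s_c)$ is compact. So $\alg t=\alg u\cap\alg s_n$ is
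non-zero and the image of $\Gamma$ in $\Aut(\alg t)$ is discrete. By
lemma~\ref{lem-gen}(2) we are in the second case.

Suppose $\alg u=0$, and put $\Gamma_0=\Gamma\cap G^0$. The closure of
$q(\Gamma_0)$ is a subgroup of $\Inn(\alg s)$ which is normalized by
$L\supset\Inn(\alg s)$. Now $\Inn(\alg s)$ is a direct product of simple
groups with trivial centre. So this closure is the product of the
factors belonging to some $\Gamma$-invariant ideal, and $\Gamma_0$ acts
trivially on the complementary ideal.

By assumption $\Gamma_0$ contains the value of a non-trivial word in the
$g_i$. By lemma~\ref{lem-gen}(2) the complementary ideal is therefore
zero. Thus the image $\Delta$ of $\Gamma_0$ in $S=G^0/R$ is dense modulo
the centre of $S$. Then $[\Delta,\Delta]$ is dense in $[S,S]=S$. Hence
$\Gamma R$ is dense in $G$.
\end{proof}

\subsection{Discrete subgroups}
We need two classical theorems.

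\begin{fact}[Auslander, {\cite[Theorem 8.24]{Rag}}]\label{fact-aus}
Let $H$ be a discrete subgroup and $A$ a closed connected solvable
normal subgroup of a Lie group $G$. Then the closure of the image of $H$
in $G/A$ has solvable identity component.
\end{fact}

\begin{fact}[Margulis lemma, {\cite[\S8]{BGS}}]\label{fact-mar}
For every symmetric space $Y$ of non-compact type there is
$\varepsilon>0$ with the following property. In any discrete group of
isometries of $Y$, the elements which move a given point by less than
$\varepsilon$ generate a virtually nilpotent group.
\end{fact}

\begin{lemma}\label{lem-rank}
There is a constant $C>0$, depending only on $X$, with the following
property. Let $0\ne\alg t\subset\alg s_n$ be an ideal and $k\ge2$.
Suppose that $k$ elements of $\Aut(\alg t)$ freely generate a discrete
group $\Gamma$ and that each moves $o\in X_{\alg t}$ by less than $r$.
Then $k<Cv(r/2)$.
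\end{lemma}
\begin{proof}
Choose $\varepsilon$ as in fact~\ref{fact-mar} for all the finitely many
spaces $X_{\alg t}$, and put $\eta=\varepsilon/4$. Since $\Gamma$ is not
virtually nilpotent, $r>\varepsilon$. Let $B\subset X_{\alg t}$ be the
open ball of radius $r/2$ about $o$. It meets its translate by each
generator, so $\Gamma B$ is connected.

Choose a maximal family $x_1,\ldots,x_N\in B$ such that
$\dist(x_i,\gamma x_j)\ge\eta$ for all $i\ne j$ and all
$\gamma\in\Gamma$. The open $\eta$-balls about the points $\gamma x_j$
cover $\Gamma B$ and have their centres in it. So any two of them are
joined by a chain of intersecting balls. Following a chain from the ball
labelled $(e,1)$ to the ball labelled $(\gamma,1)$, we write $\gamma$ as
a product of elements of the sets
\[
E_{ij}=\{\gamma\in\Gamma:\dist(x_i,\gamma x_j)<2\eta\}.
\]

Let $\Gamma_i$ be generated by the elements which move $x_i$ by less
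than $\varepsilon$. It is virtually nilpotent and free, hence cyclic. If
$\gamma,\gamma'\in E_{ij}$, then $\gamma'\gamma^{-1}$ moves $x_i$ by less
than $4\eta$, so it lies in $\Gamma_i$. Thus $\Gamma$ is generated by
the $\Gamma_i$ together with one element $\gamma_{ij}$ from each
non-empty $E_{ij}$.

For fixed $i$ the points $\gamma_{ij}x_j$ are $\eta$-separated and lie in
a ball of radius $2\eta$. As $X_{\alg t}$ embeds isometrically in $X$,
there are at most $D=v(5\eta/2)/v(\eta/2)$ of them. In the same way
$N\le v(r/2+\eta/2)/v(\eta/2)$. Therefore
\[
k\le(1+D)N\le(1+D)\,\frac{v(r/2+\eta/2)}{v(\eta/2)}.
\]
Finally, a closed ball of radius $\eta$ in $X$ is covered by some number
$C_1$ of balls of radius $\eta/2$. Enlarging these balls shows that
$v(t+\eta/2)\le C_1v(t)$ for $t\ge\eta/2$. Take $t=r/2$.
\end{proof}

\section{Proof of the main result}

The next proposition shows that, modulo the semisimple quotient,
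cocycles are the only obstruction to density.

\begin{proposition}\label{prop-obs}
Let $G$ be a Lie group and $H\ne G$ a closed subgroup such that $HR$ is
dense in $G$. Then some submersive cocycle with values in a test module
vanishes on $H$.
\end{proposition}
\begin{proof}
We use induction on $\dim G$. The assumptions imply $R\ne\{e\}$ and
$G=G^0H$. Put $H_0=H\cap G^0$.

Let $N$ be a non-trivial closed connected normal subgroup of $G$. If
$HN$ is not dense, the induction hypothesis applies to $G/N$ and the
closure of the image of $H$, and we pull the cocycle back to $G$. So we
may assume:

\smallskip\noindent
$(*)$\quad{\em For every non-trivial closed connected normal subgroup
$N$ of $G$, the group $H_0N$ is dense in $G^0$. In particular,
$N\not\subset H$.}
\smallskip

{\em First case: the centre of $G^0$ has positive dimension.}
Let $Z$ be its identity component. The group $H_0Z$ is dense in $G^0$
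and has the same commutators as $H_0$. So $H_0$ contains the closure of
$[G^0,G^0]$. By $(*)$ this closure is trivial, that is, $G^0$ is
abelian. Hence $H_0$ is normal in $G=G^0H$, and $G$ acts on the
non-trivial connected abelian Lie group $B=G^0/H_0$.

If $B$ is compact, let $A$ be its quotient by a maximal proper invariant
subtorus. Otherwise the quotient of $B$ by its maximal torus is a
non-zero representation of $G$, and we let $A$ be an irreducible
quotient of it. In both cases we have an equivariant surjection
$\pi:G^0\to A$ which kills $H_0$. The formula
\[
c(xh)=\pi(x)\qquad(x\in G^0,\ h\in H)
\]
defines a submersive cocycle which vanishes on $H$, and $A$ is a test
module.

{\em Second case: the centre of $G^0$ is discrete.}
There are non-trivial closed connected abelian normal subgroups of $G$,
for instance the last non-trivial term of the closed derived series of
$R$. Let $A$ be one of least dimension. Its maximal torus is normal,
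hence central in $G^0$, hence trivial. So $A$ is a vector group, and by
minimality it is an irreducible representation of $G$. Thus it is a test
module.

The group $G^0$ fixes no non-zero vector of $A$, since such a vector
would span a central line. A discrete normal subgroup is centralized by
$G^0$. Therefore $0$ and $A$ are the only closed subgroups of $A$ which
are normal in $G$.

Let $L$ be the Zariski closure of $\Ad(H_0)$ in $GL(\alg g)$, and put
\[
M=\{x\in G^0:\Ad(x)\in L\}.
\]
This closed subgroup contains $H_0$ and is normalized by $H$. As $\Lie A$
is an abelian ideal, $\Ad(A)=1+\ad(\Lie A)$ is Zariski closed. It is
normalized by $\Ad(G)$ and hence by $L$. So $\Ad(A)L$ is a semialgebraic
subgroup of $GL(\alg g)$, and such a subgroup is closed in the usual
topology. By $(*)$ it contains $\Ad(G^0)$. Thus $G^0=AM$.

The group $M\cap A$ is normalized by $A$, $M$ and $H$, hence by $G$. So
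it equals $0$ or $A$.

Suppose $M\cap A=0$. The subgroup $MH$ meets the open subgroup $G^0$ in
$M$, so it is closed, and $G=A\rtimes MH$. Then $c(ay)=a$, for $a\in A$
and $y\in MH$, is a submersive cocycle which vanishes on $H$.

It remains to exclude $A\subset M$, which means $\Ad(G^0)\subset L$. In
this case $\Lie H$ is invariant under $G^0$, because it is invariant
under $L$. It is also invariant under $H$. So $H^0$ is normal in $G$,
and by $(*)$ it is trivial. Thus $H_0$ is discrete. Since $H_0A$ is dense
in $G^0$, fact~\ref{fact-aus} shows that $G^0$ is solvable.

Let $B$ be the last non-trivial term of the closed derived series of
$G^0$, say the closure of the $j$-th derived group. The discrete group
$H_0\cap B$ is normalized by $H_0B$, which is dense in $G^0$ by $(*)$.
Hence it is normal in $G^0$, and therefore central in $G^0$. It contains
the $j$-th derived group of $H_0$. So the $j$-th derived group of
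$\Ad(H_0)$ is trivial.

This property passes to the Zariski closure $L$, and thus to $\Ad(G^0)$.
It follows that $B$ is central in $G^0$. But $B$ has positive dimension,
a contradiction.
\end{proof}

\begin{corollary}\label{cor-lie}
Let $G$ be a Lie group and $k\ge2$. Suppose that $G$ satisfies $(Z_k)$,
that $G/G^0$ is not free of rank $k$, and that the images of
$a_1,\ldots,a_k$ generate $G/G^0$. Then the conclusion of
theorem~\ref{thm-main} holds, with the constant $C$ of
lemma~\ref{lem-rank}.
\end{corollary}
\begin{proof}
The images of the $a_i$ satisfy a non-trivial relation. So almost every
tuple $(g_i)\in\prod a_iG^0$ has the properties stated in
lemma~\ref{lem-sard} and proposition~\ref{prop-ss}. Take such a tuple,
and suppose that $\Gamma$ is not dense.

If $\Gamma R$ were dense, proposition~\ref{prop-obs} applied to
$\overline\Gamma$ would contradict lemma~\ref{lem-sard}. So the $g_i$
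freely generate a discrete subgroup of $\Aut(\alg t)$ for some invariant
ideal $0\ne\alg t\subset\alg s_n$. Since the image of $G$ contains
$\Inn(\alg t)$, the group $p(\Gamma)$ is not dense in $p(G)$. This
proves (a), the other implication being obvious.

If all $g_i$ lie in $W_r$, they move $o\in X_{\alg t}$ by less than $r$.
Then $k<Cv(r/2)$ by lemma~\ref{lem-rank}. This proves (b).
\end{proof}

\begin{theorem}\label{thm-rank}
Let $G$ be a Lie group of positive dimension and $k\ge2$. Then
$d(G)\le k$ if and only if $G$ satisfies $(Z_k)$ and $G/G^0$ is
generated by $k$ elements but is not free of rank $k$.
\end{theorem}
\begin{proof}
Suppose that $g_1,\ldots,g_k$ generate a dense subgroup $\Gamma$. Their
images generate $G/G^0$, and $(Z_k)$ holds by lemma~\ref{lem-nec}. If
$G/G^0$ were free of rank $k$, these images would form a basis. Then
$\Gamma\cap G^0=\{e\}$, although $G^0$ is open and non-trivial.

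Conversely, apply corollary~\ref{cor-lie} with $r$ so small that
$Cv(r/2)\le k$. The sets $W_r\cap a_iG^0$ are open and non-empty, so
they contain generators of a dense subgroup.
\end{proof}

We now put the pieces together.

\begin{proof}[Proof of theorem~\ref{thm-main}]
First let $G$ be a Lie group. If $\dim G=0$, there is nothing to prove,
so assume $\dim G>0$. For $k\ge2$ the assertion follows from
theorem~\ref{thm-rank} and corollary~\ref{cor-lie}.

If $k=1$, then $G$ is a non-discrete locally compact group with a dense
cyclic subgroup. So it is compact and abelian. An element $g_1\in a_1G^0$
fails to generate a dense subgroup only if a non-trivial character
$\chi$ kills it. Since $g_1$ generates $G/G^0$, this character is
non-trivial on $G^0$. So $\ker\chi$ is a null set, and there are only
countably many characters.

In general, take the Lie quotients $G_j$ of \S\ref{sym}. We have
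$d(G_j)\le k$. The images of the $a_i$ generate the discrete group
$G_j/G_j^0$. The space $X$ and the group $p(G)$ are the same for all
$j$. The exceptional null set for $G_j$ pulls back to a null set in
$\prod a_iG^0$. Outside the union of these countably many null sets, (a)
and (b) hold in every $G_j$, and hence in $G$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-conn}]
A connected locally compact group is pro-Lie. Choose $r>0$ with
$Cv(r/2)\le1$, and let $W$ be any relatively compact open neighbourhood
of $e$ contained in $W_r$. If $G$ is amenable, then $W_r=G$.
\end{proof}

When $G/G^0$ is compact, we can compute the probability of density.

\begin{corollary}\label{cor-prob}
Let $G$ be second countable and locally compact, with $G/G^0$ compact.
Then $e$ has a relatively compact open neighbourhood $W$ with the
following property. For every $k\ge d(G)$, the probability that $k$
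random elements of $W$ generate a dense subgroup of $G$ equals the
probability that $k$ random elements of $G/G^0$ generate a dense
subgroup of $G/G^0$.
\end{corollary}
\begin{proof}
The Lie group $G_1$ has finitely many components, so it has a compact
subgroup which meets them all. The preimage $K\subset G$ of this
subgroup is compact, and $KG^0=G$. Choose for $o$ a fixed point of
$p(K)$. Let $W=KW'$, where $W'$ is a relatively compact open
neighbourhood of $e$ in $W_r$ and $Cv(r/2)\le1$. Then $W\subset W_r$.

The normalized Haar measure of $W$ is left $K$-invariant. So it projects
to the Haar probability measure of $G/G^0$. Now integrate
theorem~\ref{thm-main}(b) over $(G/G^0)^k$.
\end{proof}

\section{Optimality}\label{opt}

The number $d(G)$ cannot be lowered for any group $G$, by its very
definition. We turn to the size of $W$ and to the assumptions on $G$.

Let $G$ be connected and $k\ge d(G)$. Let $r_k$ be the supremum of all
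$r$ such that almost every $k$-tuple in $W_r$ generates a dense
subgroup. If $X$ is a point, $r_k=\infty$. Otherwise $r_k$ is finite, by
\cite[\S4]{Win} applied to $p(G)$, and theorem~\ref{thm-main} gives
\[
r_k\ge\Bigl(\frac2h-o(1)\Bigr)\log k,\qquad
h=\lim_{t\to\infty}\frac{\log v(t)}t.
\]
In particular, every relatively compact open set can serve as $W$ once
$k$ is large enough.

\begin{proposition}
If $G$ is connected and $X$ has rank one, then
$r_k=\frac2h\log k+O(1)$ as $k\to\infty$.
\end{proposition}
\begin{proof}
In rank one, balls and spheres of radius $t\ge1$ have volume comparable
to $e^{ht}$. So the lower bound follows from theorem~\ref{thm-main}.

For the upper bound write $|xy|=\dist(x,y)$. Since $X$ is Gromov
hyperbolic, there is $\delta>0$ such that any four points satisfy
\begin{equation}\label{four}
|wx|+|yz|\le\max(|wy|+|xz|,\ |wz|+|xy|)+2\delta.
\end{equation}
Put $b=6\delta+2$ and let $\ell\ge b$. On the sphere of radius $\ell/2$
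about $o$, choose a $b$-separated set which is invariant under the
geodesic symmetry at $o$ and maximal with these properties. Every point
of the sphere lies within $b$ of this set. Comparing volumes, we see
that its cardinality is at least a constant times $e^{h\ell/2}$. For a
suitable $\ell=\frac2h\log k+O(1)$ it therefore contains $k$ antipodal
pairs.

Let $t_1,\ldots,t_k\in p(G)$ be transvections of length $\ell$ along the
geodesics through these pairs. Let $s\ne s'$ be two of the $2k$ letters
$t_i^{\pm1}$. Put $x=so$ and $y=s'o$, and let $m,m'$ be the midpoints of
$[o,x]$ and $[o,y]$. Then $|mm'|\ge b$. Applying (\ref{four}) to
$(o,x,m,m')$ gives $|xm'|\ge\ell/2+b-2\delta$. Applying it to
$(o,y,m',x)$ then gives $|xy|\ge\ell+b-4\delta$. Hence
\begin{equation}\label{ping}
\dist(so,s'o)>\max(\dist(o,so),\dist(o,s'o))+2\delta+1
\quad\text{for all }s\ne s'.
\end{equation}
This is an open condition on the tuple. So it holds for the images under
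$p$ of a non-empty open set of tuples in $W_{\ell+1}$.

For any such tuple and any reduced word $s_1\cdots s_n$, put
$x_j=s_1\cdots s_jo$. By (\ref{ping}),
\[
|x_{j-1}x_{j+1}|>\max(|x_{j-1}x_j|,|x_jx_{j+1}|)+2\delta+1.
\]
Apply (\ref{four}) to $(x_0,x_j,x_{j-1},x_{j+1})$. By induction on $j$
we get $|x_0x_{j+1}|>|x_0x_j|+1$ for $j\ge1$. So the generated subgroup
of $p(G)$ is discrete, and $r_k\le\ell+1$.
\end{proof}

In higher rank we do not know whether the factor $2/h$ is best possible.

The next example shows that theorem~\ref{thm-main} does not extend to
all second countable locally compact groups, even if $G^0$ is compact,
open and abelian. We write $\T=\R/\Z$.

\begin{example}
Let $u,u'$ be the shifts of $\T^\N$ given by
\[
u(x_1,x_2,\ldots)=(0,x_1,x_2,\ldots),\qquad
u'(x_1,x_2,\ldots)=(x_2,x_3,\ldots).
\]
Then $u'u=1$, and $1-uu'$ is the projection onto the first coordinate.
Let $K=(\T^\N)^2$. Let $\Lambda\subset\End(K)$ be the ring of
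$2\times2$ matrices over the ring generated by $1,u,u'$, and regard
$u,u'$ as scalar matrices. The ring $\Lambda$ is generated by the
automorphisms
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
\begin{pmatrix}1&u\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&u'\\0&1\end{pmatrix}.
\]
Let the free group $F_4=\langle f_1,\ldots,f_4\rangle$ act through these
matrices on $K$ and, by left multiplication, on the discrete additive
group $\Lambda$. Put $G=(K\times\Lambda)\rtimes F_4$, so that $G^0=K$.

For $x_i,y\in K$ and $\mu\in\Lambda$, the group $\Gamma$ generated by
the $x_if_i$ and $(y,\mu)$ meets $K\times\Lambda$ in
$\{(\lambda y,\lambda\mu):\lambda\in\Lambda\}$.

Take $\mu=u$. Then $\Gamma$ maps onto $G/G^0$, because $u'u=1$. Since
$(1-uu')u=0$, the group $\Gamma\cap K$ contains $\Lambda(1-uu')y$. This
is dense in $K$ if the first coordinate of $y$ has infinite order. Hence
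$d(G)\le5$.

Now take $\mu=1$. Again $\Gamma$ maps onto $G/G^0$, but
$\Gamma\cap K=0$ for all choices of $x_i$ and $y$. So the generators
$f_1,\ldots,f_4,1$ of $G/G^0$ have no lift at all which generates a dense
subgroup.
\end{example}

Second countability cannot be omitted from theorem~\ref{thm-conn}. The
group $\T^\R$ has a dense cyclic subgroup. But every set of positive
Haar measure contains a non-empty set which is defined by countably many
coordinates \cite[\S64]{Hal}. So it contains an element with a zero
coordinate, and such an element does not generate a dense subgroup.

\section{Lie groups with finitely many components}

If $G/G^0$ is finite, theorem~\ref{thm-rank} involves only finitely many
numbers.

\begin{corollary}\label{cor-formula}
Let $G$ be a Lie group of positive dimension with $F=G/G^0$ finite and
$d(G)\ne1$. Then
\[
d(G)=\max\Bigl\{2,\ d(F),\ \max_V\lceil z(V)\rceil,\
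\max_U\lfloor z(U\otimes_\Q\R)\rfloor+1\Bigr\}.
\]
Here $V$ runs through the irreducible subquotients of the adjoint
representation of $G$, and $U$ through the irreducible rational
representations of $F$.
\end{corollary}
\begin{proof}
The Lie algebra of a test module of the second kind is one of the
representations $U\otimes\R$. Conversely, each $U\otimes\R$ is the Lie
algebra of a torus on which $G$ acts. Apply theorem~\ref{thm-rank} and
the last assertion of lemma~\ref{lem-nec}.
\end{proof}

Let $G$ be connected of dimension $n$. Then $U=\Q$, and the last term is
$1+\dim\Hom(G,\R)$. A cocycle is determined by its differential, so
$z(V)\le n$. Hence $d(G)\le n$ unless $G\simeq\R^n$. Thus the number
$n+1$ in \cite{Win} is needed for vector groups only.

For disconnected groups the answer depends on arithmetic.

\begin{example}
Let the group $\mu_m$ of $m$-th roots of unity act on $\C$ by
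multiplication, where $m\ge3$, and put $G=\C\rtimes\mu_m$. Then
$z(\C)=2$. For $U=\Q(\mu_m)$ we find $z(U\otimes\R)=1+2/\varphi(m)$, and
$z(U\otimes\R)\le1$ for all other $U$. So $d(G)=3$ for $m=3,4,6$, and
$d(G)=2$ otherwise. In the latter case two random elements of the set
$W$ of corollary~\ref{cor-prob} generate a dense subgroup with
probability $\prod_{l\mid m}(1-l^{-2})$, the product being taken over
primes.
\end{example}

The same effect shows that $G^0$ cannot be replaced by an arbitrary
connected normal subgroup in theorem~\ref{thm-main}, even for solvable
Lie groups.

\begin{example}\label{ex-kernel}
Let $G=(\C^2\times\C)\rtimes\mu_5$, where a generator $\zeta$ acts by
$\zeta$ on $\C^2$ and by $\zeta^2$ on $\C$. The two representations $V$
have $z(V)=3$ and $z(V)=2$, and $z(\Q(\zeta)\otimes\R)=5/2$. So
$d(G)=3$.

The quotient $G/\C^2=\C\rtimes\mu_5$ contains the dense subgroup
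generated by $\zeta$ and the translations by $1$ and $0$. Any lift of
this triple consists of an element of order $5$ and translations by
$(x,1)$ and $(y,0)$. The translations in the generated group form the
$\Z[\zeta]$-module spanned by these two vectors. Choose a complex linear
form $\lambda\ne0$ on $\C^2$ with $\lambda(y)=0$. Then
$\lambda\times\mathrm{id}$ maps this module to a subgroup of
$\C\times\C=\R^4$ with four generators, which is not dense. So no lift
generates a dense subgroup of $G$.
\end{example}

\section{Compact groups and connected groups}\label{earlier}

For connected compact metrizable groups, Schreier and Ulam \cite{SU}
showed that almost every pair generates a dense subgroup. Cohen and
Gelander \cite{CG} proved for all compact metrizable groups that, if
$k\ge d(G)$, almost every lift of $k$ topological generators through a
connected kernel is again topologically generating. This is a
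probabilistic form of the lifting lemma of Gasch\"utz \cite{Gas}.
Theorem~\ref{thm-main} extends it to non-compact groups when the kernel
is $G^0$, and example~\ref{ex-kernel} shows that it does not extend to
other connected kernels. Bell and Wibmer \cite{BW} prove a Gasch\"utz
lemma for linear algebraic groups in the Zariski topology.

For a connected Lie group with dense commutator subgroup, Breuillard and
Gelander \cite{BG1} showed that $k$ generic elements near $e$ suffice if
the Lie algebra has $k$ generators. General connected Lie groups are
treated by means of the closed derived series in \cite[\S6]{BGSS}. The
number of generators of the Lie algebra can be far from $d(G)$.
Following \cite{BG2}, let $G$ be the quotient of
$\widetilde{SL_2(\R)}\times\T^m$ by the cyclic group generated by
$(a,\alpha)$, where $a$ generates the centre of the first factor and
$\alpha$ generates a dense subgroup of $\T^m$. Its commutator subgroup is
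dense and its Lie algebra needs at least $m$ generators, whereas two
random elements suffice by corollary~\ref{cor-formula} and
theorem~\ref{thm-conn}.

Abels and Noskov \cite{AN1,AN2} computed $d(G)$ for every connected Lie
group by factoring out a Frattini subgroup, and they described the
generating sets of the resulting groups. Cohen and Vigdorovich \cite{CV}
used this to study the lifting of generators between connected Lie
groups. For connected $G$, corollary~\ref{cor-formula} is therefore only
another form of a known result. It is likely that theorem~\ref{thm-conn}
for Lie groups, with an unspecified small $W$, can also be extracted from
\cite{AN2}, though we have not seen it stated. What
theorems~\ref{thm-main} and~\ref{thm-rank} add is the treatment of
arbitrary component groups, the passage to locally compact groups, and
the size of $W$.

Gelander and Le Ma\^itre \cite{GL} proved that for a connected separable
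locally compact group there is a finite $k$ such that every neighbourhood
of $e$ contains $k$ topological generators, and that $k=d(G)$ works for
compact groups. By theorem~\ref{thm-conn}, $k=d(G)$ works for all second
countable connected locally compact groups.

Some of our tools have well-known antecedents. Counting complements by
means of cocycles goes back to the work of Gasch\"utz on finite groups.
For connected groups, lemma~\ref{lem-gen}(2) is a theorem of Epstein
\cite{Eps}. Bounding the rank of a discrete group by a volume with the
help of the Margulis lemma is a standard idea, see \cite{Gel}.
Lemma~\ref{lem-rank} is a relative of the $\log(2k-1)$ theorem
\cite{ACCS} for hyperbolic $3$-space and of its analogue for the
hyperbolic plane \cite{He}, which have explicit constants. The general
inequality of Balacheff and Merlin \cite{BM} gives a radius of order
$\frac1h\log k$, half of the one obtained here.

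\end{document}
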